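\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\ct}{\mathcal T}
\newcommand{\cn}{\mathcal N}
\newcommand{\cv}{\mathcal V}
\newcommand{\tri}{\lhd}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Planar triangulations of bounded degree are better-quasi-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $\Delta$ the finite planar triangulations of maximum degree at most $\Delta$ are better-quasi-ordered by the minor relation. This takes Thomas' theorem of 1989 beyond bounded tree-width, to a class whose minors include all finite planar graphs.
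\end{abstract}

\section{Introduction}

Let $\ct_\Delta$ denote the class of finite simple planar triangulations of maximum degree at most $\Delta$. Our main result is

\begin{theorem}\label{main}
For every $\Delta$, the class $\ct_\Delta$ is better-quasi-ordered by the minor relation.
\end{theorem}

Informally, a quasi-order is a \emph{better-quasi-order} (BQO) if its elements, its subsets, its sets of subsets, and so on transfinitely, are well-quasi-ordered. We prove Theorem~\ref{main} in the following dual and labelled form.

\begin{theorem}\label{cubic}
Let $\Delta\in\N$ and let $Q$ be a BQO. Consider the finite connected loopless cubic plane graphs with faces of length at most $\Delta$ and vertices labelled by $Q$. They are better-quasi-ordered by the topological minor relation, even if embeddings must preserve the cyclic order at each vertex and must not decrease labels.
\end{theorem}

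The finite graphs are well-quasi-ordered by minors \cite{GMXX}, and it is a well-known open problem whether they are BQO \cite{GeoBQO,Peq}. A positive answer would follow from Thomas' conjecture \cite{Tho} that the countable graphs are well-quasi-ordered; indeed, Georgakopoulos \cite{GeoBQO} showed that it is equivalent to the rayless case of that conjecture. Even the second level is open: are the minor-closed classes of finite graphs well-quasi-ordered by inclusion? Robertson, Seymour \& Thomas \cite{RST} regarded this as hopelessly difficult. It also governs the existence of finite universal obstructions for graph parameters \cite{PPT}. The same circle of problems motivated Georgakopoulos' list of excluded minors for embeddability into a compact surface \cite{GeoSurf}, and his conjecture there that every nested union of classes defined by finite excluded minors has finitely many excluded minors.

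The closest earlier result is the theorem of Thomas \cite{Tho} that the graphs excluding a fixed finite planar minor are BQO. It covers exactly the classes of bounded tree-width. In contrast, every finite planar graph is a minor of a member of $\ct_6$. As far as we know, even the second level was open for $\ct_\Delta$. Embedded versions of the first level, well-quasi-ordering, were recently studied by Lunel \& Maria \cite{LM}.

Theorem~\ref{main} settles the restriction of each of the above problems to $\ct_\Delta$. Let $\ct_\Delta^\cup$ be the class of graphs, of any cardinality, all of whose components lie in $\ct_\Delta$.

\begin{corollary}\label{cor}
For every $\Delta$ the following hold.
\begin{enumerate}[\rm(i)]
\item The class $\ct_\Delta^\cup$ is well-quasi-ordered by minors. Hence, within $\ct_\Delta^\cup$, every minor-closed class is characterised by finitely many excluded minors.
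\item The minor-closures of the subsets of $\ct_\Delta$ are well-quasi-ordered by inclusion.
\item For every minor-monotone parameter $p$ there are finitely many sequences in $\ct_\Delta$ such that $p$ is unbounded on a set $\mathcal A\subseteq\ct_\Delta$ if and only if all terms of one of these sequences are minors of members of $\mathcal A$.
\end{enumerate}
\end{corollary}

We do not settle these problems for all finite graphs, nor for all planar graphs; Section~\ref{final} explains where the degree bound is used.

\medskip
The difficulty with unbounded tree-width is the following. In a bad sequence of planar graphs, all graphs exclude the first one, and so their tree-width is bounded. In a bad sequence of \emph{sets} of graphs no graph need be excluded, and at higher levels the width can grow at infinitely many different rates. We therefore prove a structure theorem along with Theorem~\ref{cubic}. It says that every iterated set of our graphs is equivalent to one whose members are assembled from pieces of bounded size and from regions, called hubs, in which paths can be routed freely (Theorem~\ref{structure}). Finite descriptions of this kind were found for classes of trees in \cite{RSTtrees,Nig}.

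The proof does not use the Graph Minor Theorem. It relies on standard facts about BQOs, a disjoint paths theorem of Robertson \& Seymour, and a version of K\v r\'\i\v z's theorem on trees with a gap condition \cite{Kriz}, which we prove. Hubs are introduced in Section~\ref{sec net}. The two main steps occupy Sections~\ref{sec dec} and~\ref{sec small}, and they are combined in Section~\ref{sec proof}.

\section{Preliminaries}\label{prels}

\subsection{Arrays}

For the background to this subsection see \cite{Peq}. A \emph{barrier} on an infinite set $M\subseteq\N$ is a family $B$ of non-empty finite subsets of $M$, read as increasing sequences, such that no member contains another and every infinite subset of $M$ begins with a member. We call $s,t\in B$ a \emph{pair}, and write $s\tri t$, if some infinite set begins with $s$ and, once its least element is deleted, begins with $t$. An \emph{array} is a function on a barrier. A \emph{subarray} is its restriction to the members contained in an infinite subset of $M$. By Nash-Williams' partition theorem, every finite colouring of the members, or of the pairs, is constant on a subarray.

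Let $R$ be a relation, which need not be transitive and may depend on the pair $s\tri t$. An array $f$ is \emph{bad} if $f(s)\,R\,f(t)$ fails for all pairs. It is \emph{good} if it has no bad subarray; it then has a subarray on which $f(s)\,R\,f(t)$ holds for all pairs. A quasi-order is a BQO if all its arrays are good.

We pass to subarrays without changing notation, and we often suppress the argument $s$. The words \emph{constant} and \emph{bounded} mean independent of $s$. Given an array of finite structures, a \emph{selection} picks an element from each structure of some subarray. Given arrays $f_i$ on sets $M_1\supseteq M_2\supseteq\dots$ and numbers $p_1<p_2<\dots$ with $p_i\in M_i$, their \emph{diagonal} is the array on $\{p_1,p_2,\dots\}$ that equals $f_i(s)$ when $\min s=p_i$. An array of numbers is \emph{large} if it has no constant subarray. By diagonalising, a large array $f$ has, for any $g:\N\to\N$, a subarray on which $f(t)>g(\min s)$ for all pairs.

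The next two lemmas are standard forms of the minimal bad array lemma and of Higman's lemma; compare \cite{Mar}.

\begin{lemma}\label{minimal}
Consider an array of finite posets and a relation $R$ such that $x\,R\,y$ and $y<y'$ imply $x\,R\,y'$. Pointwise below every bad selection there is a bad selection $f$ such that no bad selection lies pointwise strictly below $f$.
\end{lemma}
\begin{proof}
At step $i$, replace the current selection by a bad one that is pointwise below it and whose base set is a subset with the same first $i$ elements. Choose it to minimise the sum of the heights of its values on the members of $B$ contained in these $i$ elements. Those values never change again, so there is a bad limit $f$, on a set $M$ say.

Suppose $g<f$ is bad on $M'\subseteq M$. Let $M'$ begin with $s_0\in B$, and let $\max s_0$ be the $i$th element of $M$. On the union of $M'$ and the first $i$ elements of $M$, use $g(s)$ if $s\subseteq M'$ and $f(s)$ otherwise. If $s\tri t$ and $s\subseteq M'$, then $t\subseteq M'$. So this selection is bad, contradicting the choice made at step $i$.
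\end{proof}

\begin{lemma}\label{higman}
Let $F$ be an array of finite sets all of whose selections are good. Then on a subarray, for each pair there is an injection $\varphi:F(s)\to F(t)$ with $x\,R\,\varphi(x)$ for all $x$.
\end{lemma}
\begin{proof}
Otherwise take a minimal bad array of subsets by Lemma~\ref{minimal}, and split each subset into one element and the rest. Both resulting arrays are good, a contradiction.
\end{proof}

\subsection{The gap condition}

In a rooted tree with weights $w(x)\in\N$, a node $y$ is \emph{visible} from $x$ if $y$ is $x$ or a descendant of $x$, and all nodes on the $x$--$y$ path have weight at least $\min(w(x),w(y))$. The following lemma adapts the idea behind K\v r\'\i\v z's theorem \cite{Kriz} (see also \cite{DT}) to arrays.

\begin{lemma}\label{gap}
Consider an array of finite weighted rooted trees, and a relation $R$ on their nodes such that
\begin{enumerate}[\rm(G1)]
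\item $x\,R\,y$ implies $w(x)\le w(y)$;
\item if $x\,R\,y$, and the parent $y'$ of $y$ satisfies $w(x)\le w(y')$, then $x\,R\,y'$.
\end{enumerate}
If there is a bad selection, then there is one, $x$, such that every selection of proper descendants visible from $x$ is good.
\end{lemma}
\begin{proof}
For a large array $f$, the initial segments on whose extensions $f$ is unbounded form a well-founded tree. Let $\rho(f)$ be $\omega$ plus its rank. For constant $f$, let $\rho(f)$ be its value. Passing to a subarray, we always assume that $\rho$ does not drop on further subarrays. Clearly $f\le g$ implies $\rho(f)\le\rho(g)$. Moreover,
\begin{equation}\label{rho}
\text{if $f(s)>g(t)$ for all pairs, then $\rho(f)>\rho(g)$.}
\end{equation}
This is clear for constant $g$. Otherwise fix the least element $p$ of the base set, and note that if $g$ is unbounded on the extensions of $u$, with $p\notin u$, then $f$ is unbounded on those of $\{p\}\cup u$.

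For a bad selection $x$ we may assume that $w(x(s))\le w(x(t))$ for all pairs, and we put $\rho(x):=\rho(w(x))$. Call $x$ \emph{regular} if no bad selection of smaller weight is visible from it. By Lemma~\ref{minimal}, every bad selection $z$ has a \emph{regularisation}: a regular bad selection, visible from $z$, of no larger weight. For regular bad $x,y$, write $x\preceq y$ if for all $s$ in the domain of $y$ with $\min s$ large enough, $x(s)$ is defined, $y(s)$ is visible from it, and $w(y(s))\ge w(x(s))$. This is transitive. If a bad $z$ is visible from a regular $x$, then so is its regularisation, which therefore has a subarray $\succeq x$.

Choose a regular bad $x_0$ minimising $\lambda:=\sup\{\rho(y):y\succeq x_0\}$. This ordinal is countable, being at most $\omega$ plus the rank of the barrier. By minimality there is a chain $x_0\preceq x_1\preceq\dots$ with $\sup\rho(x_i)=\lambda$. A sufficiently sparse diagonal of the $x_i$ is bad by (G2). For each $i$, its regularisation has a subarray $\succeq x_i$. So there is $x\succeq x_0$ with $\rho(x)=\lambda$.

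Order the nodes visible from $x(s)$ of weight at least $w(x(s))$ by descent. Put $a\,R'\,b$ if $a\,R\,b$ or $w(a)>w(x(t))$. By (G2), Lemma~\ref{minimal} applies to $R'$, and yields a minimal $R'$-bad selection $y$. Suppose that $z$ is a bad selection of proper descendants visible from $y$. Then $z$ is visible from $x$, so it has a regularisation $z'\succeq x$. By the minimality of $y$, the selection $z'$ is $R'$-good. Thus $w(z'(s))>w(x(t))$ on a subarray, and $\rho(z')>\lambda$ by \eqref{rho}. This contradiction shows that $y$ is as required.
\end{proof}

\subsection{Iterated sets}

Let $\cv(P)$ be the closure of $P$ under forming non-empty countable sets. We treat each member of $P$ as its own only element. A relation $R$ on $P$ extends to $\cv(P)$ recursively: unless both $X$ and $Y$ lie in $P$, put $X\,R\,Y$ if for each $x\in X$ there is $y\in Y$ with $x\,R\,y$. The \emph{support} of $X$ consists of the members of $P$ from which $X$ is built. A quasi-order $P$ is a BQO if and only if $\cv(P)$ is well-quasi-ordered \cite{Peq}. We need one direction for arbitrary relations.

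\begin{lemma}\label{strategy}
Let $X_i\in\cv(P)$, and let $R_i$ be relations such that $X_i\,R_i\,X_j$ fails for all $i<j$. Then there is an array $f$, with $f(s)$ in the support of $X_{\min s}$, such that $f(s)\,R_{\min s}\,f(t)$ fails for all pairs.
\end{lemma}
\begin{proof}
When $x\,R_i\,y$ fails, fix an element $\sigma_i(x,y)$ of $x$ that is related to no element of $y$. Given $i_0<i_1<\dots$, put $x_j^0=X_{i_j}$ and $x_j^{m+1}=\sigma_{i_j}(x_j^m,x_{j+1}^m)$. Then $x_j^m\,R_{i_j}\,x_{j+1}^m$ always fails. Eventually $x_0^m$ lies in $P$, and this value depends on a finite initial segment only. The shortest such segments, restricted to a suitable infinite set, form a barrier.
\end{proof}

\subsection{Disjoint paths}

\begin{theorem}[Robertson \& Seymour \cite{GMXII}]\label{RS}
For every $\beta$ there is $K=K(\beta)$ with the following property. Let $\Gamma$ be drawn in a sphere with at least $4$ and at most $\beta$ holes, meeting the boundary in at most $\beta$ vertices, the terminals. Call a simple closed curve short if it meets $\Gamma$ only in vertices, and in fewer than $K$ of them. Suppose that every short curve has a side containing at most one hole, and that if this side contains a hole, then the curve meets at least as many vertices as that hole has terminals. Then every pairing of terminals that can be realised by disjoint arcs in the surface can be realised by disjoint paths in $\Gamma$.
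\end{theorem}

This is a special case of \cite[(3.2)]{GMXII}, which is also restated in \cite{Dvo}. The sides containing at most one hole define a respectful tangle, in which the holes are far apart and the terminals of each hole are free.

\section{Networks with hubs}\label{sec net}

From now on we fix $\Delta\ge3$ and a BQO $Q$.

\subsection{Networks and patterns}

A \emph{network} consists of finitely many disjoint \emph{vertices} in an oriented closed disc, and non-crossing arcs, its \emph{edges}, which end at vertices or on the boundary circle. The ends on that circle are the \emph{terminals}, numbered clockwise, and their number is the \emph{order} $d$ of the network. An edge is \emph{inner} if both its ends are at vertices. There are three kinds of vertex.
\begin{itemize}
\item A \emph{site} is a point of degree 3 with a label from $Q$.
\item A \emph{free hub} is a disc with finitely many holes. Edges may end on any of its boundary circles.
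\item A \emph{tight hub} is an annulus with equally many edge-ends on its two circles, together with a pairing of these that respects their cyclic orders.
\end{itemize}
We require that the network together with the boundary circle be connected. The \emph{faces} are the components of the complement, and the \emph{length} of a face is the number of edge-sides along it. Faces not meeting the boundary circle must have length at most $\Delta$. Let $\cn$ be the class of connected networks of order 3 in which all faces have length at most $\Delta$.

An \emph{expansion} replaces each free hub by any plane graph drawn in it, and each tight hub by a cylindrical grid whose spokes join the paired ends. A \emph{pattern} is a subgraph of an expansion without cycle components, in which all vertices other than terminals have degree 2 or 3, and degree 3 occurs only at sites.

Let $\iota$ inject the terminals of $A$ into those of $B$, respecting the cyclic order. We write $A\le_\iota B$ if every pattern in $A$ has a copy in $B$. Here a \emph{copy} is a pattern that is isomorphic after suppressing the vertices of degree 2, by a map that agrees with $\iota$, preserves the cyclic orders at vertices, and does not decrease labels. An unspecified $\iota$ means some $\iota$. We write $A\le B$ if the orders are equal and $\iota$ preserves the numbering. These relations compose, and they are preserved by substitution into a disc of a larger network.

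A \emph{patch} is the network inside a simple closed curve that avoids the vertices and crosses edges finitely often. A \emph{cell} is the patch formed by a hub and the contents of its holes, bounded by a curve just outside the hub. The \emph{top block} of a patch is obtained by contracting each maximal cell to a point, and we identify its vertices with these cells and with sites. The \emph{blocks} of a network are its top block and the top blocks of the contents of all holes. A \emph{bundle} is a block consisting of one free hub and parallel edges from it to the boundary. A \emph{star} on $A_1,\dots,A_m$ is a cell with a free hub whose holes contain $A_1,\dots,A_m$.

The \emph{distance} between two faces is the least number of edges crossed by a curve that joins them and avoids the vertices. Since faces have bounded length, only boundedly many faces lie within a bounded distance of a given one.

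\subsection{Cuts}

For a set $U$ of vertices of a network $T$, its \emph{order} $d(U)$ is the number of edges with exactly one end in $U$. We use freely that $d(U)+d(W)$ is at least $d(U\cap W)+d(U\cup W)$ and at least $d(U\sm W)+d(W\sm U)$. A \emph{piece} is a connected set $U$ such that every other vertex can reach a terminal avoiding $U$. We identify it with the patch cut out by the edges leaving $U$.

The \emph{capacity} in $T$ of a set, or of a patch, is the least order of a set, or patch, containing it. The two notions agree for pieces and cells. A set or patch is \emph{convex} if its capacity equals its order. A convex patch meets each edge in at most one arc, and its components that contain a vertex are convex pieces. A convex piece of a convex piece is convex.

Among the sets of least order containing a vertex $u$ there is a unique smallest one, the \emph{hull} $h(u)$. It is a convex piece, and it lies in every convex set containing $u$. Hence two hulls are nested or disjoint: if $u\notin h(v)$ and $v\notin h(u)$, then $h(u)\sm h(v)$ has no larger order than $h(u)$, and so equals it.

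By Menger's theorem in a fine expansion, the capacity of a patch $Y$ is the largest number of disjoint paths from its terminals to those of $T$. If $Y$ is a cell and $A\le_\iota Y$, then we may take the image of $\iota$ to be any $d(A)$ terminals, because fewer than $k$ paths can be moved to any position in a long cylindrical grid with $k$ spokes. Consequently,
\begin{equation}\label{lift}
\parbox{0.85\textwidth}{if $Y$ is a cell or a convex patch of $T$ of capacity at least $d(A)$, and $A\le_\iota Y$, then $\iota$ can be chosen so that its image is joined to the terminals of $T$ by disjoint paths. In particular $A\le_{\iota'}T$.}
\end{equation}

A set $Z$ is \emph{well-linked} if it is not the disjoint union of two sets of smaller order. Thus, for any $U$, one of $Z\cap U$ and $Z\sm U$ has order at least $d(Z)$. In the first case $d(U\cup Z)\le d(U)$, and $d(U'\sm Z)\le d(U')$ for every $U'$ disjoint from $U$ that contains $Z\sm U$. In the second case $d(U\sm Z)\le d(U)$. We call this \emph{uncrossing}. It shows that a set of least order containing a well-linked set is a well-linked piece. By repeated splitting, a set of order $k$ is a disjoint union of at most $2^k$ well-linked sets of order at most $k$. If it is a union of given disjoint well-linked sets, then by uncrossing the parts can be taken to be such unions too.

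A network is \emph{$r$-narrow} if each block is a bundle or satisfies the following: it has at most $r$ terminals and maximum degree at most $r$, and its vertex set can be split in two recursively, down to single vertices, using only sets of order at most $r$. In such a block, well-linked sets have order at most $3r$. Indeed, otherwise some set of the recursion holds more than $r$ but at most $2r$ of the edges leaving $Z$, and it splits $Z$ into two sets of smaller order.

\subsection{Thickenings}

A \emph{thickening} of $A$ is a network $A^+\ge A$ whose boundary faces meet the boundary circle in the same arcs as those of $A$, and are no longer. Replacing a patch by a thickening yields a thickening of the whole network; in particular we stay in $\cn$. If $A$ is connected and has a vertex, then every star $S\ge A$ is a thickening of $A$.

\begin{lemma}\label{glue}
Let $A$ be an array of networks containing disjoint patches $A_1,\dots,A_m$, with $m$ and the number of edges outside them bounded. Suppose that for all pairs each $A_i(s)$ has a thickening $A_i^+\le A_i(t)$. Then on a subarray, substituting these gives a thickening $A^+\le A(t)$ of $A(s)$. If the $A_i^+$ are $r$-narrow and $r$ exceeds a constant, then so is $A^+$.
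\end{lemma}
\begin{proof}
The part outside the $A_i$ has finitely many possible types, including all numberings and pairings. On a subarray the type is constant and, as $Q$ is a BQO, the labels of corresponding sites do not decrease.
\end{proof}

\section{Decomposing into small blocks}\label{sec dec}

In this section we cut narrow networks into blocks of bounded size, by inserting tight hubs into long tubes.

\begin{proposition}\label{prop dec}
Fix $r\ge3$, and let $N$ be an array of $r$-narrow networks in $\cn$. Then for some pair, $N(s)$ has a thickening $N^+\le N(t)$ in which every block is a bundle or has at most $(\min s)^{3r}$ edges.
\end{proposition}

\begin{proof}
\emph{A tree of patches.} We associate a rooted tree to each network. Its nodes are patches, weighted by their order, and its root is the whole network. Each node is either a cell, or a \emph{plain} node of order at most $3r$. The children of a cell are the contents of its holes. The root and the contents of a hole are treated as a cell if their top block is a bundle, and as plain otherwise.

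Let $Y$ be a plain node of order $k$, and put $\mu=3r\Delta+2$. Call a set $Z$ of vertices of its top block \emph{deep} if $d(Z)\le3r$ and every path from $Z$ to a terminal has length at least $\mu\, d(Z)$. Call $Z$ \emph{admissible} if it is a singleton, or has order less than $k$, or is deep. A subset of an admissible set that has no larger order is admissible. Partition the top block into admissible classes of least total order, and subject to this into as many classes as possible. The total order is bounded in terms of $r$ and $\Delta$, since we could use singletons near the terminals and split the rest into well-linked sets. Furthermore,
\begin{equation}\label{adm}
\text{no class has an admissible superset of smaller order.}
\end{equation}
For suppose $Z'$ is such a superset, of least order. For every other class $Z_2$ we have $d(Z'\sm Z_2)\ge d(Z')$, and hence $d(Z_2\sm Z')\le d(Z_2)$. So using $Z'$ and trimming the other classes lowers the total order.

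It follows that each class that is not a singleton, or has order less than $k$, is a piece. These classes are the plain children of $Y$. The remaining classes are singletons, and those that are cells are the other children of $Y$. The tree is finite, because a plain child has smaller order or is deep. We claim that
\begin{equation}\label{path}
\parbox{0.85\textwidth}{if all weights on the path from $y$ to a descendant $z$ are at least $\ell$, then $z$ has capacity at least $\ell$ in $y$.}
\end{equation}
For children this follows from \eqref{adm}. In general, let $y_1$ be the child of $y$ containing $z$, and let $U$ be a patch of least order between $z$ and $y$, with $d(U)<\ell$. By induction $U$ and $y_1$ are not nested. So $y$ and $y_1$ are plain, and we may take $U$ to be a piece whose boundary crosses an inner edge of $y_1$. Then $d(U\cup y_1)\ge d(y_1)$ by \eqref{adm}. Indeed, if $y_1$ is deep then all edges leaving $U$ are within $3r\Delta$ steps of $y_1$, so $U\cup y_1$ would be deep too if it had smaller order. Thus $d(U\cap y_1)<\ell$, contradicting the induction hypothesis.

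Number the terminals from the root downwards. If the nearest ancestor of $z$ of weight at most $w(z)$ has weight exactly $w(z)$, transport its numbering to $z$ along the disjoint paths given by \eqref{path}. Then $z\le y$ whenever $z$ is visible from $y$ and has the same weight.

\medskip
\emph{The relation.} For a pair with $n=\min s$, write $x\,R\,y$ if there are a node $y'$ equal to or below $y$, with all weights from $y$ to $y'$ at least $w(x)$, and a thickening $x^+$ of $x$, such that:
\begin{itemize}
\item either $x$ and $y'$ are cells with free hubs and $x^+\le_\iota y'$, or $w(x)=w(y')\le3r$ and $x^+\le y'$;
\item every block of $x^+$ is a bundle or has at most $n^{3r}$ edges, the top block has at most $n^{w(x)}$ edges, and $x^+$ is a cell if $x$ is.
\end{itemize}
Then (G1) and (G2) hold. By \eqref{path}, $x\,R\,y$ implies $x^+\le_\iota y$. It implies $x^+\le y$ if $w(x)=w(y)$, since a free hub allows any rotation. If the proposition fails, the roots form a bad selection. Let $x$ be a bad selection as in Lemma~\ref{gap}.

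Suppose $x$ is a cell. All selections of children are good. If the hub is free, Lemma~\ref{higman} matches the holes of $x(s)$ with distinct holes of $x(t)$, and we may assume $w(x(s))\le w(x(t))$. Thickening the contents of the holes shows $x(s)\,R\,x(t)$. If the hub is tight, Lemma~\ref{glue} does the same. So $x$ is plain, of constant weight $k$.

\medskip
\emph{Finding tubes.} A plain node has boundedly many children, so we can name the descendants $x_\alpha$ of $x$ reached through plain nodes by \emph{addresses} $\alpha$ in a finitely branching tree. By diagonalising we may assume that for all $\alpha,\beta$, the existence, kind and weight of $x_\alpha(s)$, and the truth of $x_\alpha(s)\,R\,x_\beta(t)$, are constant for large $\min s$.

Let $L$ be a large constant. Call a plain address $\alpha$ of weight $\kappa$ \emph{stretchable} if $x_\alpha(s)\,R\,x_\beta(t)$ holds for some $\beta$ of weight $\kappa$ below $\alpha$, where the path from $\alpha$ to $\beta$ consists of plain nodes of weight at least $\kappa$, at least $L$ of which have weight $\kappa$.

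In this case $\kappa$ disjoint paths join $x_\beta(t)$ to the terminals of $x_\alpha(t)$, crossing $L$ nested curves once each. No face meets two of these curves, because the step following a node of weight $\kappa$ leads to a deep child. So between any two consecutive curves, any two cyclically consecutive paths are joined by a rung. This yields a long cylindrical grid minor. A tight hub with $\kappa$ ends on each side has only finitely many patterns, so for large $L$ they can all be routed there. Hence surrounding $x_\alpha(s)^+$ by a tight hub gives a thickening of $x_\alpha(s)$ that is a cell and is $\le x_\alpha(t)$.

Descend from the root, stopping at the first proper descendant that has weight less than $k$, or is a cell, or is stretchable. No branch is infinite. For otherwise let $\kappa\ge k$ be the least weight occurring infinitely often on it. A sparse diagonal of its nodes of weight $\kappa$ is visible from $x$, hence good, and so one of these nodes is stretchable.

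By K\"onig's lemma we stop at finitely many addresses, with boundedly many edges outside the corresponding patches. These are visible from $x$, hence good. Each therefore has a suitable thickening that is a cell, or whose top block has at most $n^{k-1}$ edges. Lemma~\ref{glue} gives a thickening $x^+\le x(t)$ whose top block has $O(n^{k-1})$ edges, which is at most $n^k$ for large $n$. So $x$ is not bad, a contradiction.
\end{proof}

\section{Networks with small blocks}\label{sec small}

This section contains the main part of the proof. The sizes of the blocks are now controlled by the first coordinate of the array only.

\begin{proposition}\label{prop small}
Let $b:\N\to\N$, and let $N$ be an array in $\cn$ such that every block of $N(s)$ is a bundle or has at most $b(\min s)$ edges. Then for some pair there is a $(\min s)$-narrow $N^+\in\cn$ with $N(s)\le N^+\le N(t)$.
\end{proposition}

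Suppose not. Given a pair, we write $n=\min s$ throughout. A patch $A$ of $N(s)$ \emph{fits into} a patch $B$ of $N(t)$ if $A$ has an $n$-narrow thickening $A^+\le_\iota B$. It \emph{fits exactly} if moreover $A^+\le B$. Goodness of arrays of patches refers to fitting exactly. For patches of constant order it does not depend on the numbering, since on a subarray two numberings differ by a constant shift. Thus $N$ is bad.

We first replace the networks by equivalent ones. In each free hub, surround the contents of each hole that is not a bundle by a new free annular hub, with equally many edges on both sides. Then precede each original free hub, of order $k$ say, by nested free annular hubs of orders $k,k+1,\dots,k+n-1$, so that its own order becomes $k+n$. After increasing $b$, we may assume that $b(n)\ge\max(n,3)$, that all degrees in blocks other than bundles are at most $b(n)$, and that the following hold in $N(s)$.
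\begin{enumerate}[(N1)]
\item Every cell is a \emph{junction} or \emph{simple}. A junction has a free hub with a bundle in each hole. A simple cell has order at most $b(n)$ and one hole, whose top block has at most $b(n)$ edges.
\item A cell of order $k<n$ has one hole, and this has order at most $k+1$.
\end{enumerate}
A cell of $N(s)$ is \emph{small} if its order is at most $b(n)$.

\subsection{A nested sequence of bad patches}

We first move to a part of the network in which all convex pieces of constant order are good.

\begin{lemma}\label{nested}
There are bad arrays of connected patches
$N=X'_0\supseteq X_1\supseteq X_1'\supseteq X_2\supseteq X_2'\supseteq\dots$,
each of constant order, on decreasing base sets, such that $X_i$ is a convex piece of $X'_{i-1}$, the orders $k_i$ of the $X_i$ increase strictly, and the following hold for all $1\le i<l$.
\begin{enumerate}[\rm(a)]
\item Every array of convex pieces of $X'_i$ of order at most $k_i$ is good.
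\item If a connected union of curves avoids the vertices, crosses at most $k_i$ edges, and crosses an inner edge of $X_i'$, then it lies inside $X_i$.
\item $X_l$ has capacity $k_i$ in $X_i$.
\item If a vertex of $X_l$ has capacity less than $k_i$ in $X_i$, then its hull in $X_i$ is a piece of $X_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $X'_{i-1}$, let $k=k_i$ be the least order of a bad array of convex pieces of it. Then $k_i>k_{i-1}$ by (a). Two nested convex pieces of order $k$ are joined by $k$ disjoint paths, and with matching numberings the smaller is $\le$ the larger. So Lemma~\ref{minimal} gives a bad array $X_i$ of such pieces in which all arrays of proper convex pieces of order at most $k$ are good.

\emph{Atoms.} Partition the vertices of $X_i$ into singletons and \emph{atoms}, where an atom is a proper, convex, well-linked piece of order at most $k$. Use as few classes as possible, and subject to this as many atoms as possible. Let $Z$ be a proper well-linked union of classes with $d(Z)\le k$. Take a union of classes of least order containing $Z$, choosing $Z$ itself if possible. By uncrossing, this is a proper, convex, well-linked piece. By the choice of the partition it is a single atom. Hence every proper union of classes of order at most $k$ consists of at most $2^k$ atoms. A set of order at most $k$ splits at most $k$ atoms, so uncrossing gives:
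\begin{equation}\label{atoms}
\text{every set of order less than $k$ is covered by boundedly many atoms.}
\end{equation}
Here we use that a vertex of the set which is in no atom stays in the set when uncrossing.

\emph{Opening $X_i$.} If $X_i$ is a cell, remove its hub; by (N2) this leaves boundedly many components. Otherwise $X_i$ is not a single site, as it is bad, and so its top block has an inner edge. Let $F$ be the set of edges on faces within distance $k$ of the boundary faces of $X_i$. Cut every inner edge in $F$ that is not inside an atom, and every inner edge leaving an atom that contains an edge of $F$. Here to cut an edge is to turn it into two edges ending at new terminals. We cut at least one edge and boundedly many, and the resulting components lie in disjoint patches of bounded order.

In either case, Lemma~\ref{glue} shows that on a subarray one of the components, $X'_i$, is bad. It is a union of classes, and it is not an atom. So it has no inner edge in $F$, which proves (b).

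To prove (a), let $Z$ be an array of convex pieces of $X'_i$ of order at most $k$. Uncrossing $Z$ in $X_i'$ gives a union of classes of order at most $k$. This is not all of $X_i$, because we removed a hub or cut an edge. So $Z$ is covered by boundedly many atoms $H$. If $Z\cap H\subseteq W\subseteq H$, then $d(W\cup Z)\ge d(Z)$, and so $d(Z\cap H)\le d(W)$. Thus the components of $Z\cap H$ are proper convex pieces of $X_i$ of order at most $k$, and these are good. By Lemma~\ref{glue}, so is $Z$.

Suppose (c) fails on a subarray. By \eqref{atoms}, $X_l$ is then covered by boundedly many atoms $H$ of stage $i$, which lie in $X_i'$. As $X_{i+1}$ is convex there, $d(H\cap X_{i+1})\le k_i<k_{i+1}$. So $X_l$ is covered by boundedly many atoms of stage $i+1$ as well. Continuing, $X_l$ is a union of boundedly many of its own atoms, and hence is good, a contradiction. We may therefore choose the base set of $X_l$ so that (c) holds for all $i<l$.

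Finally, a vertex as in (d) lies in an atom by \eqref{atoms}. Its hull lies in that atom, hence in $X_i'$, and hence in the convex piece $X_{i+1}$, where it is again its hull. Now use induction.
\end{proof}

We now take a diagonal. We may assume that it does not depend on $s$ whether $X_i$ is a cell, or whether its top block is part of that of $X'_{i-1}$. Choose $2\le i_1<i_2<\dots$ with $i_{m+1}\ge i_m+m+2$ such that one of the following holds:
\begin{enumerate}[(D1)]
\item every $X_{i_m}$ is a cell;
\item every $X_{i_m}$ lies in a hole of $X'_{i_m-1}$;
\item the top blocks of all $X_i$ with $i\ge i_1$ are parts of the same block of $N$.
\end{enumerate}
Choose $p_1<p_2<\dots$ with $p_m\ge k_{i_m+m}$ in the base set of $X_{i_m+m}$. For $\min s=p_m$, put
\[
D(s):=X_{i_m}(s),\qquad T(s):=X_{i_m-1}(s).
\]
From now on capacities, hulls and convexity refer to $T$. By (c), the capacity of $D$ is $d(T)$, which is large.

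\begin{lemma}\label{convex}
Every array $W$ of convex patches of constant order, each containing a vertex of $D$, is good.
\end{lemma}
\begin{proof}
Fix $i$ with $k_i>d(W)$, and let $\min s$ be large. A patch $U$ of $X_i'$ that contains $W$ and has smaller order cannot contain all vertices of $D$, by (c). So its boundary crosses an inner edge of $D$, and $U$ lies in $T$ by (b). This is impossible, and so $W$ is convex in $X_i'$. Now apply (a) to its components, and use Lemma~\ref{glue}.
\end{proof}

\subsection{Guests and hosts}

Fix a pair. Let $u$ be a site or small cell in $D(s)$, and $w$ one in $D(t)$, in any block. The \emph{guests} of $u$ are $u$ itself and, if its capacity is less than $d(T(s))$, also $h(u)$. Guests have order at most $b(n)$. The \emph{host} of $w$ is $w$ itself if its capacity exceeds $b(n)$, and $h(w)$ otherwise. We write $u\Rightarrow w$ if some guest of $u$ fits into the host of $w$. Goodness of selections of sites and small cells refers to this relation.

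By Lemma~\ref{convex},
\begin{equation}\label{const}
\text{every selection of constant capacity is good.}
\end{equation}
This includes all selections of sites. Moreover,
\begin{equation}\label{mono}
\parbox{0.85\textwidth}{if $w'$ lies in a small cell $w$, then whatever guest fits into the host of $w'$ also fits into the host of $w$.}
\end{equation}
Indeed, the host of $w'$ lies in that of $w$, and \eqref{lift} applies.

In the next two subsections, $Y$ is one of the following arrays:
\begin{enumerate}[(I)]
\item $Y=D$; or
\item $Y$ is the content of the hole of a simple cell $x$ in $D$ of large capacity.
\end{enumerate}
By a vertex of $Y$ we mean a vertex of its top block. There are at most $b(n)$ of them in $Y(s)$, and each is a site or a small cell. \emph{We assume that all selections of vertices of $Y$ are good.}

\subsection{Spreading the vertices}

An \emph{exception} is either an array of convex patches of constant order containing a vertex of $Y$, or a selection of vertices of $Y$ of large capacity. Given a list of $c$ exceptions, we call a vertex of $Y$ \emph{ordinary} if it lies in none of them. Let $\beta(n)$ be $(3b(n)+c+4)\,b(n)$ plus the total order of the exceptions of the first kind, and put
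\[
K(n):=K(\beta(n)),\qquad \theta(n):=K(n)+2\beta(n).
\]
For a given pair, two vertices or patches of $T(t)$ are \emph{close} if some patch of $T(t)$ of order at most $\theta(n)$ contains both.

\begin{lemma}\label{spread}
On a subarray there is a finite list of exceptions such that, for each pair, we can assign to every ordinary vertex $u$ of $Y(s)$ three ordinary vertices $w$ of $Y(t)$ with $u\Rightarrow w$, in such a way that the assigned vertices and the exceptions at $t$ are distinct and no two of them are close.
\end{lemma}
\begin{proof}
We start with the empty list, and enlarge the set of vertices it covers step by step. Before each step we delete repetitions. If on a subarray two exceptions lie in a common patch of constant order, we replace them by a convex patch containing it. After finitely many such replacements we can pass to a subarray on which no two exceptions are close.

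Now try to make the assignment greedily. If this succeeds for all pairs of a subarray, we are done. Otherwise it fails for all pairs of a subarray. Let $p$ be the least element of its base set. Each $t$ not containing $p$ has a unique $s\tri t$ with $\min s=p$. Number the vertices of each $Y(s)$. Thinning out the base set above $p$, we may assume that for these pairs the procedure always fails at the vertex $u(s)$ with the same number, after making the same number of choices. These choices are boundedly many selections in $t$. Every ordinary $w$ with $u(s)\Rightarrow w$ equals one of them, or is close to one of them or to an exception.

Let $Z$ be one of these selections or exceptions. We may assume that its capacity is large or constant. In the former case we add $Z$ to the list; on a subarray nothing is close to it.

In the latter case, we claim that the vertices close to $Z$ lie in one patch of bounded order. Among the patches of order at most $\theta(p)$ containing $Z$, let $U_0$ have a maximal vertex set. If another such patch has a vertex outside $U_0$, then its boundary meets that of $U_0$, and so lies within bounded distance of it. Hence these patches have boundedly many vertex sets, and the claim follows by taking a union. We add a convex patch containing this union to the list.

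After this step, no ordinary $w$ satisfies $u(s)\Rightarrow w$ for a pair with $\min s=p$. If the process never ends, the vertices $u(s)$ of the successive steps form a bad diagonal selection of vertices of $Y$, contrary to our assumption.
\end{proof}

\subsection{Routing}

Fix a list as in Lemma~\ref{spread}. Exceptions are good, by Lemma~\ref{convex} and our assumption. So we may pass to a subarray on which, for each pair, each exception $E$ of the first kind fits exactly into $E(t)$, and each of the second kind has a guest that fits into $E(t)$. We may also assume that all the capacities known to be large exceed $\theta(n)$ at $t$, and that $n=p_m$ with $m\ge c$.

Fix a pair. For each ordinary vertex choose a guest that fits into the host of its first assigned vertex, and for each exception of the second kind choose a guest as above. Take the corresponding thickenings of these guests and of the exceptions of the first kind, and let $S_k$ be a star of order $k$ on them. It is $n$-narrow, and its faces have length at most $\Delta$.

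\begin{lemma}\label{route}
In case {\rm(I)}, $S_{k_j}\le X_j(t)$ whenever $i_m\le j\le i_m+m$. In case {\rm(II)}, $S_{d(x(s))}\le_\iota x(t)$.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{RS} in an expansion of $X_j(t)$ or $x(t)$. Line every boundary circle of every hub with very many rings of a cylindrical grid, and fill the rest of each free hub with a very fine mesh. Then a short curve is either null-homotopic in a hub, or can be pushed off the hubs so that it crosses no more edges than it had vertices.

The \emph{outer hole} is the exterior of $X_j(t)$ or $x(t)$. Its terminals are all $k_j$ terminals in case (I), and any $d(x(s))$ terminals in case (II). The \emph{inner holes} are the exceptions at $t$ and the hosts of all the assigned vertices. They are disjoint, since no two of the assigned vertices and exceptions are close. A cell is equivalent to the same cell surrounded by more rings, so a hole that is a cell can be placed behind many rings of its own hub. The other inner holes are convex patches, of total order at most $\beta(n)$. Each inner hole keeps only the terminals needed by the thickening that is placed in it. By \eqref{lift} these can be joined to the terminals of $T(t)$ by disjoint paths. We delete the edges at all unused terminals.

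If there are fewer than three inner holes, then there is no ordinary vertex. In case (I) some exception is then a cell of large capacity, as boundedly many patches of constant order cannot cover $D$. In case (II) the cell $x$ has large capacity. We add holes without terminals, far apart in the rings of that cell.

Let $\gamma$ be a short curve. If it comes near a hole lying in a hub, or near the outer hole in case (II), then it stays in the surrounding rings. It then separates at most that hole from the rest, and if it does so it meets the spoke of each of its terminals. Otherwise we push $\gamma$ off the hubs. Counting the deleted edges too, it now bounds a patch $U$ of order at most $K(n)+\beta(n)$.

Suppose that $U$ lies in $T(t)$, as it always does in case (II). Then $U$ contains no cell of large capacity, and so it contains at most one inner hole. If it contains one, then $\gamma$ crosses no deleted edge of another, as the two would then be close. So $\gamma$ meets each of the disjoint paths leaving the terminals of that hole, as required.

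Suppose that $U$ does not lie in $T(t)$. The boundary of each convex hole crosses an inner edge of $D(t)$. So by Lemma~\ref{nested}(b), $\gamma$ crosses neither a deleted edge nor an inner edge of $D(t)$. Thus $U$ contains either no inner hole, or all of them and all vertices of $D(t)$. In the latter case $\gamma$ meets at least $k_j$ vertices by Lemma~\ref{nested}(c).

So Theorem~\ref{RS} applies. A pattern in the star consists of patterns in its holes and disjoint arcs in its hub. We copy the former into the corresponding inner holes, and Theorem~\ref{RS} provides the latter.
\end{proof}

\begin{lemma}\label{conclude}
Case {\rm(I)} is impossible. In case {\rm(II)}, $x(s)\Rightarrow x(t)$ for some pair.
\end{lemma}
\begin{proof}
We choose patches $A\subseteq A'$ of $N(s)$, with $A$ convex in $A'$, such that
\begin{equation}\label{inside}
\parbox{0.85\textwidth}{every chosen guest of a vertex of $Y$ in $A$ lies in $A$, and every exception of the first kind that contains such a vertex lies in $A'$.}
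\end{equation}

In case (II) take $A=A'=x(s)$. The exceptions lie in $A$, since $x$ has large capacity. If a chosen guest $h(u)$ does not lie in the hole of $x(s)$, then it contains $x(s)$, and so it equals the guest $h(x(s))$. Then $x(s)\Rightarrow x(t)$ by \eqref{mono}, and we are done. So we may assume \eqref{inside}.

In case (I) take $A=X_j(s)$ and $A'=X'_{j-1}(s)$ for a suitable $j$. The condition on guests holds by Lemma~\ref{nested}(d). Under (D1) there is no exception of the first kind, and under (D2) all of them lie in the same hole as $D$. In both cases take $j=i_m$. Under (D3), an exception $E$ of the first kind that contains a vertex of $X_l$ cannot contain all of them, by Lemma~\ref{nested}(c). So $E$ lies in $X_{l-1}$ by Lemma~\ref{nested}(b). Hence $E$ violates \eqref{inside} for at most one $j$ with $i_m\le j\le i_m+c$, and some such $j$ works for all exceptions. In each case, every site of $A$ lies in a vertex of $Y$ that belongs to $A$.

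We claim that $A\le S_{d(A)}$. Take a pattern $P$ in $A$, and extend it to the boundary of $A'$ along disjoint paths. Consider the maximal ones among the hulls that were chosen as guests by vertices in $A$. They are disjoint. For each such hull $H$, fix one vertex $u$ that chose it. There are $d(H)$ disjoint paths from $u$ to the terminals of $H$. We shrink $P\cap H$ into a small disc around $u$, and reconnect it to the rest of $P$ along these paths. This disc avoids the exceptions of the first kind.

Now every point of degree 3 of the new drawing lies in one of the following disjoint discs: a disc just created, an exception of the first kind inside $A'$, or a vertex that is its own chosen guest and lies in no chosen hull. In each disc we see a pattern of the corresponding guest or exception, which has a copy in its thickening. Outside these discs the drawing consists of disjoint arcs, which we draw in the hub of the star. This proves the claim.

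So $S_{d(A)}$ is an $n$-narrow thickening of $A$. By Lemma~\ref{route}, in case (I) the patch $X_j(s)$ fits exactly into $X_j(t)$, although $X_j$ is bad. In case (II), $x(s)$ fits into $x(t)$, which is its own host.
\end{proof}

\subsection{Proof of Proposition~\ref{prop small}}

By Lemma~\ref{conclude}, case (I), some selection of vertices of $D$ is bad. By \eqref{const} we may assume that it consists of small cells. By \eqref{mono} and Lemma~\ref{minimal}, there is a bad selection $x$ of small cells in $D$ such that all selections of small cells properly inside $x$ are good. By \eqref{const} the capacity of $x$ is large, and we may assume that the capacity of $x(t)$ exceeds $b(n)$ for all pairs. By Lemma~\ref{conclude}, case (II), $x$ is not simple on any subarray. So we may assume that $x$ is a junction.

Form a tree, weighted by order, whose root is $x$ and in which the children of a node are the cells in its holes that are not small. All nodes are junctions. Call the small cells in the holes of the nodes \emph{leaves}; they are not nodes.

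Let $u$ and $w$ be leaves at $s$ and $t$ with $u\Rightarrow w$. A piece properly containing a leaf is a node or contains $x$. Comparing orders, $h(u)$ is $u$ or contains $x(s)$, and the host of $w$ is $w$. If the guest used contains $x(s)$, then it is $h(x(s))$, and $x(s)\Rightarrow x(t)$ by \eqref{mono}, which is false. So $u$ itself fits into $w$. Hence all selections of leaves are good for the relation `fits into'.

On the nodes, this relation satisfies (G1) and (G2), and the selection $x$ is bad. Let $y$ be a bad selection as in Lemma~\ref{gap}. Every selection of cells from the holes of $y$ is good, since on a subarray it consists of leaves or of children. By Lemma~\ref{higman} we may assume that the cells in the holes of $y(s)$ fit into distinct cells in the holes of $y(t)$, and that $d(y(s))\le d(y(t))$. The star on their thickenings shows that $y(s)$ fits into $y(t)$. This contradiction completes the proof.\qed

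\section{The better-quasi-ordering}\label{sec proof}

Call $X,Y\in\cv(\cn)$ \emph{equivalent} if $X\le Y\le X$. Call $X$ \emph{narrow} if, for some $r$, it is equivalent to a set whose support consists of $r$-narrow networks.

\begin{theorem}\label{structure}
The class $\cn$ is better-quasi-ordered. Moreover, for every $X\in\cv(\cn)$ there is $b\in\N$ such that $X$ is equivalent to a set in whose support every block is a bundle or has at most $b$ edges.
\end{theorem}
\begin{proof}
For $\mathcal P\subseteq\cn$, write $A\,R_{\mathcal P}\,B$ if $A\le C\le B$ for some $C\in\mathcal P$. If $X\,R_{\mathcal P}\,Y$ holds in $\cv(\cn)$, then $X\le Z\le Y$ for some $Z\in\cv(\mathcal P)$. This follows by induction, collecting one such interpolant for each element of $X$.

Let $X$ be narrow. Apply Lemma~\ref{strategy} to the constant sequence $X,X,\dots$, with $X$ represented by $r$-narrow networks. By Proposition~\ref{prop dec}, $X$ is equivalent to a set whose blocks are bundles or have boundedly many edges. So the second statement holds for narrow sets.

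Let $X_1,X_2,\dots$ be narrow, and represent each in this way. By Lemma~\ref{strategy} and Proposition~\ref{prop small},
\begin{equation}\label{interp}
\parbox{0.85\textwidth}{there are $i<j$ and a set $Z$ supported on $i$-narrow networks with $X_i\le Z\le X_j$.}
\end{equation}
In particular the narrow sets are well-quasi-ordered, and it remains to show that every $X\in\cv(\cn)$ is narrow.

Every single network is narrow. Let $X$ be a set of narrow elements. Suppose that for each $i$ there is $X_i\in X$ such that no set supported on $i$-narrow networks lies above $X_i$ and below an element of $X$. This contradicts \eqref{interp}. So for some $i$, every $x\in X$ has such an interpolant $Z_x$. Then $X\le\{Z_x:x\in X\}\le X$, and $X$ is narrow. The theorem follows by induction on the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Given an array of such graphs, choose in each graph a vertex $o$ that is not a cutvertex, and remove a small disc around it. What remains is a network in $\cn$ without hubs, and it is a pattern in itself. By Theorem~\ref{structure}, there is a pair for which this pattern has a copy in the second network and the label of $o$ does not decrease. Putting $o$ back gives the required topological minor.
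\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apart from the triangle, the duals of the graphs in $\ct_\Delta$ are as in Theorem~\ref{cubic}. A subdivision that preserves the cyclic orders is a subdivision of plane graphs. Duality exchanges deletion and contraction, and so it turns this into a minor of the triangulations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Transfinite sequences over a BQO form a BQO \cite{NW}. Applying this to the components gives (i). The subsets of a BQO are well-quasi-ordered by domination, which is (ii). The subsets on which $p$ is unbounded form an up-set in this order, and so have finitely many minimal members up to equivalence. Enumerating these gives (iii).
\end{proof}

\section{Final remarks}\label{final}

The bound on the face lengths enters through one fact: a curve crossing few edges stays in a small neighbourhood. This provides the margins in Lemma~\ref{nested}, the exceptions in Lemma~\ref{spread}, and the rungs in Proposition~\ref{prop dec}. Without it, a long tube can be a strip between two faces, and its sides can carry structure that occurs nowhere else. Hubs do not describe such strips, so a richer notion of network would be needed for the following.

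\begin{question}
Are all finite planar graphs better-quasi-ordered by minors?
\end{question}

The deduction of Theorem~\ref{structure} from Propositions~\ref{prop dec} and~\ref{prop small} does not use planarity. It reduces all levels of the hierarchy to arrays in which the size of the blocks depends on the first coordinate only, and it may be useful for other classes. Theorem~\ref{RS} has a version for every surface, which suggests

\begin{question}
Does Theorem~\ref{main} hold for the triangulations of bounded degree of any fixed closed surface?
\end{question}

Finally, our minimality arguments use that each network is finite. So the following case of Thomas' conjecture remains open.

\begin{question}
Are the infinite connected planar triangulations of maximum degree at most $\Delta$ well-quasi-ordered by minors?
\end{question}

\end{document}
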